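\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\nb}{\overline{\mathfrak n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
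\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Length spectra and Laplace spectra in higher rank]{Length spectra and Laplace spectra of locally symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J53, 11F72, 22E46}
\keywords{Length spectrum, Selberg trace formula, locally symmetric spaces}

\begin{abstract}
By theorems of Huber and Kelmer, the length spectrum of a compact locally symmetric space of negative curvature determines its Laplace spectrum. We extend this result to spaces of noncompact type and arbitrary rank. The vector lengths of the regular closed geodesics, weighted by the volumes of their flat tori, determine the joint spectrum of the invariant differential operators. Neither holonomies nor singular geodesics are needed, and an arbitrarily thin cone of directions is enough. When the root multiplicities are even, the Riemannian lengths of the closed geodesics, again weighted by volumes, already determine the Laplace spectrum.
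\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
In \cite{Hu59}, Huber proved that the length spectrum and the Laplace spectrum of a closed hyperbolic surface determine each other. For other locally symmetric spaces, the trace formula involves more than the lengths of the closed geodesics. Whether the length spectrum still determines the Laplace spectrum was left open by Gangolli \cite{Ga77} and asked by Bhagwat and Rajan \cite{BR11}. Kelmer \cite{Ke14} gave a positive answer for all spaces of rank one. In the present paper, we treat spaces of arbitrary rank.

We first fix the setting. Let $\mathbf G$ be a connected adjoint semisimple algebraic group over $\R$ with no compact factor, and let $G$ be an open subgroup of $\mathbf G(\R)$. Let $X=G/K$ be its symmetric space, equipped with an invariant metric. Every symmetric space of noncompact type is of this form, and $G$ contains the identity component of its isometry group. Let $r$ be the rank of $X$, let $\fa\simeq\R^{r}$ be a Cartan subspace, let $\fa^{+}\subset\fa$ be an open Weyl chamber, and let $\rho\in\fa^{+}$ be the half sum of the positive restricted roots, counted with multiplicity.

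Let $\Gamma\subset G$ be a uniform lattice. Assume for the moment that $\Gamma$ is torsion free. If $\gamma\in\Gamma$, the closed geodesics of $\Gamma\backslash X$ in the free homotopy class $[\gamma]$ form a compact locally symmetric manifold. We denote its universal cover by $X(\gamma)$ and its volume by $v(\gamma)$. These geodesics have a common vector length $a_{\gamma}\in\overline{\fa^{+}}$, the Jordan projection of $\gamma$, and their Riemannian length is $|a_{\gamma}|$. If $a_{\gamma}\in\fa^{+}$, the geodesics are said to be regular and $\gamma$ is said to be loxodromic. The above manifold is then a flat torus of dimension $r$. In Subsection \ref{subsec:orb}, these definitions are extended to lattices with torsion, which are allowed in all our results.

The \emph{vector length spectrum} of $\Gamma$ is the function
\begin{equation}\label{eq:L}
L_{\Gamma}(a)=\sum_{[\gamma],\ a_{\gamma}=a}v(\gamma),\qquad a\in\fa^{+},
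\end{equation}
where $[\gamma]$ runs over the conjugacy classes of $\Gamma$. Weighting by volumes is the standard way of counting closed geodesics in higher rank, as in the prime geodesic theorems of Deitmar \cite{Dei04} and Dang--Li \cite{DL23}. If $r=1$ and $\Gamma$ is torsion free, $v(\gamma)$ is the length of the underlying primitive geodesic, so that $L_{\Gamma}$ is equivalent to the usual length spectrum with multiplicities.

Here is our main result. It is proved in Subsection \ref{subsec:main}.

\begin{theorem}\label{thm:A}
Let $\Gamma_{1},\Gamma_{2}$ be uniform lattices in $G$. Assume that there is a nonempty open cone $\mathcal C\subset\fa^{+}$ such that as $R\to+\infty$,
\begin{equation}\label{eq:hyp}
\sum_{a\in\mathcal C,\ |a|\le R}e^{-\la\rho,a\ra}\left|L_{\Gamma_{1}}(a)-L_{\Gamma_{2}}(a)\right|=o(R^{r}).
\end{equation}
Then the invariant differential operators on $X$ have the same joint spectrum, with multiplicities, on $\Gamma_{1}\backslash X$ and $\Gamma_{2}\backslash X$. In particular, $L_{\Gamma}$ determines the Laplace spectrum and the volume of $\Gamma\backslash X$.
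\end{theorem}

For $r=1$, condition (\ref{eq:hyp}) follows from the hypothesis of \cite[Theorem 2]{Ke14}, and we recover that result. For $r\ge2$, the results known to us either assume that the whole geometric sides of the two trace formulas agree, or go in the opposite direction. For instance, the Laplace spectrum determines the set of lengths, see \cite{DKV79} and \cite[Theorem 10.1]{PR09}.

Two difficulties are specific to higher rank. The geometric side of the trace formula may contain infinitely many classes that are not loxodromic, and (\ref{eq:hyp}) says nothing about them. Also there may be infinitely many nontempered joint eigenvalues, so they cannot be removed one by one as in rank one.

Our second result only uses Riemannian lengths. If $\ell>0$, and if $Y$ is a symmetric space, put
\begin{equation}\label{eq:V}
V_{\Gamma}(\ell,Y)=\sum_{[\gamma],\ |a_{\gamma}|=\ell,\ X(\gamma)\simeq Y}v(\gamma),
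\end{equation}
where $\simeq$ means isometric. This is the total volume of the families of closed geodesics of length $\ell$ that are locally isometric to $Y$.

\begin{theorem}\label{thm:B}
Assume that $G$ is connected and that the restricted roots have even multiplicities. Let $\Gamma_{1},\Gamma_{2}$ be uniform lattices in $G$ such that $V_{\Gamma_{1}}(\ell,\cdot)=V_{\Gamma_{2}}(\ell,\cdot)$ for all but finitely many $\ell>0$. Then $\Gamma_{1}\backslash X$ and $\Gamma_{2}\backslash X$ have the same Laplace spectrum.
\end{theorem}

Theorem \ref{thm:B} covers the symmetric spaces of all complex semisimple groups, the spaces $\mathrm{SL}_{n}(\mathbf H)/\mathrm{Sp}(n)$ and $E_{6(-26)}/F_{4}$, the odd-dimensional real hyperbolic spaces, and their products. We do not know whether Riemannian lengths suffice when $r\ge 2$ and some multiplicity is odd.

Finally, we take holonomy into account. In rank one, lengths and holonomies determine the representation $L^{2}(\Gamma\backslash G)$, see \cite{Sa02}. We show that in any rank, it is enough to know them for the regular geodesics.

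\begin{theorem}\label{thm:C}
Take $G=\mathbf G(\R)$, and let $\Gamma_{1},\Gamma_{2}$ be uniform lattices in $G$. Assume that for each loxodromic conjugacy class of $G$, the sum of the $v(\gamma)$ over the $\Gamma_{i}$-classes it contains is the same for $i=1,2$. Then $L^{2}(\Gamma_{1}\backslash G)$ and $L^{2}(\Gamma_{2}\backslash G)$ are equivalent representations of $G$.
\end{theorem}

The proof of Theorem \ref{thm:A} has three steps. The first one is to write $L_{\Gamma}$ as a sum of exponentials on $\fa^{+}$. For this we use the Lefschetz formula of Juhl \cite{Ju01} and Deitmar \cite{Dei04,Dei05}, and we expand the Weyl discriminant in characters, as Fried \cite{Fr86} and Kelmer \cite{Ke14} did in rank one. In the second step, a uniqueness theorem for such sums shows that the part of the spectrum which lies off the walls is the same for the two lattices. Since a nonzero discrete measure cannot miss an open cone of frequencies, the two scalar Lefschetz formulas then agree identically. In the third step, we recover every spherical multiplicity, tempered or not, as the coefficient of a dominant exponent.

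For Theorem \ref{thm:B}, the test functions are radial, so they cannot avoid the walls of $\fa^{+}$. The singular classes are then handled by Harish-Chandra's limit formula.

Here is the plan of the paper. In Section \ref{sec:geo}, we fix our conventions for orbital integrals.

In Section \ref{sec:char}, we study the exponents of characters, and we recall the Lefschetz formula.

In Section \ref{sec:exp}, we prove two uniqueness results for exponential sums.

Theorems \ref{thm:A}, \ref{thm:B}, and \ref{thm:C} are established in Sections \ref{sec:vec}, \ref{sec:riem}, and \ref{sec:hol} respectively.

\section{Closed geodesics and the trace formula}\label{sec:geo}
This section contains standard material. Subsection \ref{subsec:not} is devoted to the structure of $G$, and Subsection \ref{subsec:orb} to orbital integrals.

\subsection{The symmetric space}\label{subsec:not}
Let $\theta$ be the Cartan involution that fixes $K$, and let $\fg=\fp\oplus\fk$ be the Cartan decomposition. The metric of $X$ comes from an invariant bilinear form $B$ on $\fg$, which is positive on $\fp$ and negative on $\fk$. We identify $\fa\subset\fp$ with its dual. The scalar product $\la\,,\ra$ is extended bilinearly to $\fa_{\C}$, and $|\cdot|$ is the Hermitian norm. If $\mu\in\fa_{\C}$, then $e^{\mu}$ denotes the function $a\mapsto e^{\la\mu,a\ra}$.

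Put $A=\exp\fa$. Let $M$ be the centralizer of $\fa$ in $K$, with Lie algebra $\fm$, and let $W$ be the restricted Weyl group. Let $\fn,\nb$ be the sums of the positive and negative restricted root spaces, and let $N=\exp\fn$. An element of $\fa$ is called regular if no restricted root vanishes on it. Compact groups carry the Haar measure of mass $1$, and $A\simeq\fa$ carries the Euclidean measure. By a virtual character of $M$, we mean a finite complex linear combination of irreducible characters.

For $m\in M$ and $a\in\fa$, set
\begin{equation}\label{eq:d}
d(m,a)=e^{\la\rho,a\ra}\det\left(1-\Ad(me^{a})\right)|_{\nb}=\sum_{\beta\in\mathcal P}\eta_{\beta}(m)e^{\la\rho-\beta,a\ra}.
\end{equation}
Here $\mathcal P\subset\fa$ is the finite set of weights of the exterior algebra of $\fn$, the $\eta_{\beta}$ are virtual characters of $M$, and $\eta_{0}=1$. We have
\begin{equation}\label{eq:d2}
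d(m,a)^{2}=\left|\det\left(1-\Ad(me^{a})\right)|_{\fn\oplus\nb}\right|,
\end{equation}
and $d>0$ on $M\times\fa^{+}$.

For $\nu\in\fa_{\C}$, let $I(\nu)=\Ind_{MAN}^{G}(1\otimes e^{\nu})$ be the normalized spherical principal series. It has exactly one composition factor $\pi_{\nu}$ with a nonzero $K$-fixed vector. Every irreducible spherical representation is some $\pi_{\nu}$, and $\pi_{\nu}\simeq\pi_{\nu'}$ if and only if $\nu'\in W\nu$. Also $\pi_{\nu}$ is tempered if and only if $\re\nu=0$. In that case $I(\nu)$ is irreducible, by a theorem of Kostant \cite{Ko69}.

\subsection{Orbital integrals}\label{subsec:orb}
A semisimple $\gamma\in G$ is conjugate to an element $e^{a_{\gamma}}k$, where $a_{\gamma}\in\overline{\fa^{+}}$ is unique and $k\in K$ fixes $a_{\gamma}$. Let $X(\gamma)\subset X$ be the set where the displacement of $\gamma$ takes its minimal value, which is $|a_{\gamma}|$. This is the symmetric space of the centralizer $Z(\gamma)$. We normalize the Haar measure of $Z(\gamma)$ so that its image on $X(\gamma)$ is the Riemannian measure, and we do the same for $G$. For $f\in C_{c}^{\infty}(G)$, put
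\begin{equation}
O_{\gamma}(f)=\int_{G/Z(\gamma)}f(g\gamma g^{-1})\,dg.
\end{equation}
This integral is unchanged if $Z(\gamma)$ is replaced by its identity component $Z^{0}(\gamma)$, with the measure normalized in the same way.

Let $\Gamma$ be a uniform lattice. For $\gamma\in\Gamma$, set
\begin{equation}
v(\gamma)=\Vol\left((\Gamma\cap Z(\gamma))\backslash Z(\gamma)\right).
\end{equation}
If $\Gamma$ is torsion free, this is the volume used in the introduction. For any $R$, only finitely many classes $[\gamma]$ satisfy $|a_{\gamma}|\le R$.

Let $m_{\Gamma}(\pi)$ be the multiplicity of an irreducible representation $\pi$ in $L^{2}(\Gamma\backslash G)$, and let $\Theta_{\pi}$ be its character. Selberg's trace formula reads
\begin{equation}\label{eq:STF}
\sum_{[\gamma]}v(\gamma)O_{\gamma}(f)=\sum_{\pi}m_{\Gamma}(\pi)\Theta_{\pi}(f).
\end{equation}
The joint spectrum of $\Gamma\backslash X$ is the function $\nu\mapsto m_{\Gamma}(\pi_{\nu})$ on $\fa_{\C}/W$. The eigenvalue of the nonnegative Laplacian attached to $\nu$ is $|\rho|^{2}-\la\nu,\nu\ra$.

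A loxodromic $\gamma$ is conjugate to $m_{\gamma}e^{a_{\gamma}}$, where the holonomy $m_{\gamma}\in M$ is unique up to conjugation in $M$. More precisely, conjugation gives a diffeomorphism from $G\times_{MA}M\exp(\fa^{+})$ onto the open set of loxodromic elements. By (\ref{eq:d2}), its Jacobian is $d^{2}$.

\section{Characters on the loxodromic set}\label{sec:char}
Here we collect the representation theory that will be needed.

In Subsection \ref{subsec:known}, we quote known results on characters and $\nb$-homology.

In Subsection \ref{subsec:unit}, we locate the exponents of unitary representations.

In Subsection \ref{subsec:dom}, we compute the coefficients of the dominant exponents.

The Lefschetz formula is given in Subsection \ref{subsec:lef}.

\subsection{Characters and $\nb$-homology}\label{subsec:known}
Let $\ft$ be a Cartan subalgebra of $\fm$, so that $\fa\oplus\ft$ is a maximally split Cartan subalgebra of $\fg$. Infinitesimal characters are viewed as orbits of the complex Weyl group $W_{\C}$ in $(\fa\oplus\ft)_{\C}$. This group acts orthogonally on $\fa\oplus i\ft$. For $\sigma\in\widehat M$, let $\Lambda_{\sigma}\in i\ft$ represent the infinitesimal character of $\sigma$.

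Let $\pi$ be an irreducible admissible representation, with Harish-Chandra module $V$ and infinitesimal character $\chi_{\pi}$. The spaces $V_{k}=\nb^{k}V/\nb^{k+1}V$ and $H_{q}(\nb,V)$ are finite-dimensional $MA$-modules. We will use the following facts, which also hold for the Levi subgroups of $G$.

\begin{enumerate}
\item[(F1)] The character $\Theta_{\pi}$ is locally integrable, and analytic on the regular set. Let $H$ be a Cartan subgroup, and let $\xi_{\alpha}$ be the characters of $H$ given by its roots. Then $\prod_{\alpha>0}(1-\xi_{\alpha}^{-1})\Theta_{\pi}$ extends analytically to the subset of $H$ where $\xi_{\alpha}\ne1$ for all real roots $\alpha$ \cite{HC65}, \cite[Part II]{Va77}.

\item[(F2)] There is a finite-dimensional $E\subset U(\fg)$ such that $U(\fg)=U(\nb)EZ(\fg)U(\fk)$. If $\sigma\otimes e^{\nu-\rho}$ is a composition factor of some $H_{q}(\nb,V)$, then $\nu+\Lambda_{\sigma}$ represents $\chi_{\pi}$ \cite{CO75,CO78}.

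\item[(F3)] Put
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi_{\pi}(m,a)&=e^{\la\rho,a\ra}\sum_{q}(-1)^{q}\Tr\left(me^{a}\,|\,H_{q}(\nb,V)\right)\\
&=\sum_{\sigma,\nu}c_{\pi}(\sigma,\nu)\Tr\sigma(m)\,e^{\la\nu,a\ra}.
\end{split}
\end{equation}
At the regular points of $M\exp(\fa^{+})$, we have $d\,\Theta_{\pi}=\Phi_{\pi}$. Also there is an identity of formal characters of $MA$,
\begin{equation}\label{eq:formal}
\Phi_{\pi}=d\sum_{k\ge0}\operatorname{ch}V_{k}.
\end{equation}
These are results of Hecht and Schmid \cite[Section 2 and Theorem 3.6]{HS83}.

\item[(F4)] Let $\mu$ be a weight of $\fa$ in $V_{0}$, and let $a\in\overline{\fa^{+}}$. If $\pi$ is unitary, then $\re\la\mu,a\ra\le0$. If $\pi$ is tempered, then $\re\la\mu+\rho,a\ra\le0$. This follows from the identification of the maximal weights of $V_{0}$ with the leading exponents of the matrix coefficients \cite{Mi77,CM82}.

\item[(F5)] The lowest $K$-types of $\pi$ have highest weights of norm at most $C(1+|\chi_{\pi}|)$, where $C$ does not depend on $\pi$ \cite[Chapter 6]{Vo81}.
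\end{enumerate}

If $c_{\pi}(\sigma,\nu)\ne0$ for some $\sigma$, we call $\nu$ an exponent of $\pi$.

\subsection{The exponents of unitary representations}\label{subsec:unit}

\begin{proposition}\label{prop:unit}
There are $C,b>0$ such that if $\pi$ is irreducible and unitary, and if $c_{\pi}(\sigma,\nu)\neq0$, then
\begin{gather}
|\chi_{\pi}|^{2}=|\nu|^{2}+|\Lambda_{\sigma}|^{2},\qquad |c_{\pi}(\sigma,\nu)|\le C(1+|\chi_{\pi}|)^{b},\label{eq:u1}\\
\re\la\nu,a\ra\le\la\rho,a\ra\quad\text{for } a\in\overline{\fa^{+}},\label{eq:u2}\\
\la\re\nu,\im\nu\ra=0.\label{eq:u3}
\end{gather}
If moreover $\im\nu$ is regular, then $\re\nu=0$.
\end{proposition}

\begin{proof}
The identity in (\ref{eq:u1}) comes from (F2). By (\ref{eq:formal}), $\nu-\rho$ is a weight of $V_{0}$ minus a sum of positive roots. So (F4) gives (\ref{eq:u2}).

Let $V_{\tau}\subset V$ be an irreducible $K$-submodule of lowest type. By (F2), $V=U(\nb)EV_{\tau}$. Therefore $\dim V_{0}\le\dim E\dim V_{\tau}$, which by (F5) is bounded by a polynomial in $|\chi_{\pi}|$. The weights of $V_{0}$ have norm at most $|\chi_{\pi}|+|\rho|$. The multiplicity of a weight $\mu$ in $\bigoplus_{k}V_{k}$ is at most its multiplicity in $U(\nb)\otimes V_{0}$, hence at most $C(1+|\mu|+|\chi_{\pi}|)^{\dim\fn}\dim V_{0}$. Since $d$ has finitely many terms and $|\nu|\le|\chi_{\pi}|$, the inequality in (\ref{eq:u1}) follows from (\ref{eq:formal}).

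A unitary representation is equivalent to its Hermitian dual, whose infinitesimal character is represented by $-\overline\nu+\Lambda_{\sigma}$. Hence there is $w\in W_{\C}$ such that
\begin{equation}
w\im\nu=\im\nu,\qquad w(\re\nu+\Lambda_{\sigma})=-\re\nu+\Lambda_{\sigma}.
\end{equation}
Taking the scalar product of these two equations gives (\ref{eq:u3}). If $\im\nu$ is regular, its stabilizer in $W_{\C}$ is generated by the reflections in the roots of $\fm$. These reflections fix $\fa$ and preserve $i\ft$, so that $\re\nu=-\re\nu$.
\end{proof}

\subsection{The dominant exponents}\label{subsec:dom}
Let $W_{\nu}\subset W$ be the stabilizer of $\nu$. The next result is a counterpart for characters of the correspondence between resonances and joint eigenvalues studied by Hilgert, Weich and Wolf \cite{HWW23}. No genericity assumption is made on $\nu$.

\begin{proposition}\label{prop:dom}
Let $\pi$ be irreducible and admissible. If $\re\nu\in\overline{\fa^{+}}$, then
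\begin{equation}\label{eq:dom}
c_{\pi}(1,\nu)=\begin{cases}|W_{\nu}|&\text{if }\pi\simeq\pi_{\nu},\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
Both sides extend additively to the Grothendieck group, the right-hand side as $|W_{\nu}|$ times the multiplicity of $\pi_{\nu}$. By the Langlands classification, this group is generated by the representations $I=\Ind_{P}^{G}(\delta\otimes e^{\lambda})$. Here $P$ is a standard parabolic subgroup with Levi factor $L\supset MA$, $\delta$ is an irreducible tempered representation of $L$, and $\lambda\in\fa$ is orthogonal to the roots of $L$. It is enough to check (\ref{eq:dom}) for such an $I$.

Let $\fa_{L}^{+}\subset\fa$ be the open cone where the positive roots of $L$ are positive, and let $W^{L}$ be the set of $w\in W$ such that $w\fa^{+}\subset\fa_{L}^{+}$. By the formula for induced characters \cite[Section 5]{HS83},
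\begin{equation}\label{eq:ind}
c_{I}(1,\nu)=\sum_{w\in W^{L}}c_{\delta}(1,w\nu-\lambda),
\end{equation}
where $c_{\delta}$ is defined with respect to $L$.

Suppose that $\delta$ is spherical. Being tempered, it is a full spherical principal series of $L$, and so $I=I(\nu_{0})$ for some $\nu_{0}$. The formula for induced characters gives $\Phi_{I}=\sum_{w\in W}e^{w\nu_{0}}$. Thus both sides of (\ref{eq:dom}) are equal to $|W_{\nu}|$ if $\nu\in W\nu_{0}$, and both vanish otherwise.

Suppose now that $\delta$ is not spherical. Then $I$ has no $K$-fixed vector, and we must show that (\ref{eq:ind}) vanishes. Assume that $c_{\delta}(1,\nu')\ne0$, with $\nu'=w\nu-\lambda$ and $w\in W^{L}$. Note that $\re\nu'\in\overline{\fa^{+}_{L}}$. By (\ref{eq:formal}) and (F4) for $L$, we have $\la\re\nu',a\ra\le0$ for $a\in\overline{\fa_{L}^{+}}$. Taking $a=\re\nu'$, we get $\re\nu'=0$.

In the expansion (\ref{eq:formal}) of $\Phi_{\delta}$, the terms other than $e^{\rho_{L}}\operatorname{ch}V_{0}$ only contain exponents whose real parts are strictly negative on $\fa^{+}_{L}$. Therefore $1\otimes e^{\nu'-\rho_{L}}$ is a composition factor of $V_{0}$. Since $M$ is compact and $A$ is central in $MA$, it is also a quotient of $V_{0}$. By Frobenius reciprocity, $\delta$ embeds in a unitary spherical principal series of $L$. This series is irreducible, so $\delta$ is spherical, contrary to our assumption.
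\end{proof}

\subsection{The Lefschetz formula}\label{subsec:lef}
For a function $\varphi$ on $\fa$ and $\mu\in\fa_{\C}$, put $\widehat\varphi(\mu)=\int_{\fa}\varphi(a)e^{\la\mu,a\ra}da$. If $\varphi$ is smooth, and if its derivatives have compact support or Gaussian decay, integration by parts shows that for every $j\ge 0$,
\begin{equation}\label{eq:ibp}
|\widehat\varphi(\mu)|\le C_{j}(1+|\mu|)^{-j}\sum_{|J|\le j}\int_{\fa}|\partial^{J}\varphi(a)|\,e^{\la\re\mu,a\ra}da.
\end{equation}

\begin{definition}
A function $n:\fa_{\C}\to\C$ is said to be \emph{moderate} if its support is locally finite, if $\sum_{|\mu|\le R}|n(\mu)|$ is bounded by a polynomial in $R$, and if there is $C>0$ such that $\re\la\mu,a\ra\le C|a|$ whenever $n(\mu)\ne0$ and $a\in\fa^{+}$.
\end{definition}

Moderate functions form a vector space which is stable under translations. By (\ref{eq:ibp}), if $n$ is moderate, the series
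\begin{equation}
T_{n}=\sum_{\mu}n(\mu)e^{\mu}
\end{equation}
converges as a distribution on $\fa^{+}$.

Let $\Gamma$ be a uniform lattice. The Laplacian on $\Gamma\backslash G$ for the metric $-B(\cdot,\theta\cdot)$ is a linear combination of the Casimirs of $\fg$ and $\fk$. By (F5), it has an eigenvalue of size $O(1+|\chi_{\pi}|^{2})$ in each copy of $\pi$. By Weyl's law,
\begin{equation}\label{eq:weyl}
\sum_{|\chi_{\pi}|\le R}m_{\Gamma}(\pi)\le C(1+R)^{\dim G}.
\end{equation}
If $\eta$ is a virtual character of $M$, set
\begin{equation}\label{eq:N}
N_{\Gamma}(\eta,\nu)=\sum_{\pi,\sigma}m_{\Gamma}(\pi)c_{\pi}(\sigma,\nu)\int_{M}\eta(m)\Tr\sigma(m)\,dm.
\end{equation}
Only finitely many $\sigma$ contribute. By (\ref{eq:u1}), (\ref{eq:u2}), and (\ref{eq:weyl}), the sum is finite and $N_{\Gamma}(\eta,\cdot)$ is moderate. This remains true if each term in (\ref{eq:N}) is replaced by its absolute value.

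The following formula is due to Juhl \cite{Ju01} and Deitmar \cite{Dei04,Dei05}. We recall the argument in order to fix the normalizations.

\begin{proposition}\label{prop:lef}
As distributions on $\fa^{+}$,
\begin{equation}\label{eq:lef}
\sum_{[\gamma],\ a_{\gamma}\in\fa^{+}}\frac{v(\gamma)\eta(m_{\gamma})}{d(m_{\gamma},a_{\gamma})}\,\delta_{a_{\gamma}}=\sum_{\nu}N_{\Gamma}(\eta,\nu)e^{\nu}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\varphi\in C_{c}^{\infty}(\fa^{+})$, and take $\psi\in C_{c}^{\infty}(G/MA)$ of integral $1$. There is $f\in C_{c}^{\infty}(G)$, supported in the loxodromic set, such that for $g\in G$, $m\in M$, $a\in\fa^{+}$,
\begin{equation}
f(gme^{a}g^{-1})=\psi(g)\eta(m)\varphi(a)/d(m,a).
\end{equation}
If $\gamma$ is loxodromic, then $O_{\gamma}(f)=\eta(m_{\gamma})\varphi(a_{\gamma})/d(m_{\gamma},a_{\gamma})$. The other orbital integrals of $f$ vanish. Since the Jacobian of conjugation is $d^{2}$, (F3) gives $\Theta_{\pi}(f)=\int_{M\times\fa^{+}}\eta\varphi\Phi_{\pi}$. Then (\ref{eq:STF}) is exactly (\ref{eq:lef}) tested against $\varphi$.
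\end{proof}

\section{Exponential sums on a Weyl chamber}\label{sec:exp}
This section only involves Euclidean analysis. In Subsection \ref{subsec:uniq}, we recover coefficients of $T_{n}$ from its size on a cone. In Subsection \ref{subsec:gap}, we consider the case where $T_{n}$ is a discrete measure.

\subsection{A uniqueness theorem}\label{subsec:uniq}
When $r\ge2$, the restrictions of the exponents to a ray need not form a discrete set. To separate them, we use Gaussians that move along a ray while spreading out. This replaces $\mu$ by a quadratic function of $\mu$, which is proper on sets where $\re\mu$ is bounded.

\begin{theorem}\label{thm:uniq}
Let $n$ be moderate, and let $\mathcal C\subset\fa^{+}$ be a nonempty open cone. Assume that the restriction of $T_{n}$ to $\mathcal C$ is a measure whose total variation on $\{a\in\mathcal C,|a|\le R\}$ is $o(R^{r})$. Then $n$ vanishes on $i\fa$.

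If $T_{n}$ vanishes on $\mathcal C$, then $n=0$.
\end{theorem}

\begin{proof}
Multiplication of $T_{n}$ by $e^{-\mu_{0}}$ translates $n$ by $\mu_{0}$. It preserves the first hypothesis if $\mu_{0}\in i\fa$, and the second one for every $\mu_{0}\in\fa_{\C}$. So we only have to show that $n(0)=0$ under the first hypothesis.

Choose $x_{0}\in\mathcal C$ and $\delta>0$ such that $\mathcal B_{4}\subset\mathcal C$, where $\mathcal B_{j}$ is the closed ball of center $x_{0}$ and radius $j\delta$. Write $n=n'+n''$, where $n''$ is the restriction of $n$ to the set of $\mu$ such that $\re\la\mu,\cdot\ra\le-1$ on $\mathcal B_{3}$. Then $n'(0)=n(0)$. If $n'(\mu)\ne0$, the linear form $\re\la\mu,\cdot\ra$ is larger than $-1$ at some point of $\mathcal B_{3}$, and it is bounded above on $\mathcal B_{4}$ uniformly in $\mu$. Hence there is $b>0$ such that
\begin{equation}\label{eq:bdd}
|\re\mu|\le b\quad\text{if } n'(\mu)\ne0.
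\end{equation}

Let $\psi:\fa\to[0,1]$ be smooth, supported in $\mathcal B_{3}$, and equal to $1$ on $\mathcal B_{2}$. Let $\epsilon>0$, to be fixed below. For $t\ge1$ and $x\in\mathcal B_{1}$, put
\begin{equation}
g_{t,x}(a)=(4\pi\epsilon t)^{-r/2}e^{-|a-tx|^{2}/4\epsilon t},\qquad \varphi_{t,x}(a)=\psi(a/t)g_{t,x}(a).
\end{equation}
Then
\begin{equation}\label{eq:z}
\widehat g_{t,x}(\mu)=e^{tz_{\mu}(x)},\qquad z_{\mu}(x)=\la\mu,x\ra+\epsilon\la\mu,\mu\ra.
\end{equation}
The three estimates that follow are uniform in $x$.

The derivatives of $\varphi_{t,x}$ are bounded in $L^{1}$ for $t\ge1$, and they are supported in $t\mathcal B_{3}$. By (\ref{eq:ibp}),
\begin{equation}\label{eq:e1}
\sum_{\mu}n''(\mu)\widehat\varphi_{t,x}(\mu)=O(e^{-t}).
\end{equation}

Put $y=a-tx$. Each derivative of $g_{t,x}-\varphi_{t,x}$ is supported in $|y|\ge\delta t$, and it is bounded there by $C_{\epsilon}e^{-|y|^{2}/8\epsilon t}\le C_{\epsilon}e^{-\delta|y|/8\epsilon}$. If $n'(\mu)\neq 0$, then $e^{\la\re\mu,a\ra}\le e^{bt|x|+b|y|}$ by (\ref{eq:bdd}). We fix $\epsilon$ so small that
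\begin{equation}
e^{b(|x_{0}|+\delta)t}\int_{|y|\ge\delta t}e^{(b-\delta/8\epsilon)|y|}dy=O(e^{-t}).
\end{equation}
Using (\ref{eq:ibp}) again, we obtain
\begin{equation}\label{eq:e2}
\sum_{\mu}n'(\mu)\left(\widehat g_{t,x}(\mu)-\widehat\varphi_{t,x}(\mu)\right)=O(e^{-t}).
\end{equation}

By (\ref{eq:bdd}), $\re z_{\mu}(x)\le C-\epsilon|\mu|^{2}$ on the support of $n'$. So there is a finite set $F\ni0$ such that
\begin{equation}\label{eq:e3}
\sum_{\mu\notin F}n'(\mu)e^{tz_{\mu}(x)}=O(e^{-t}).
\end{equation}

Set $P_{x}(t)=\sum_{\mu\in F}n'(\mu)e^{tz_{\mu}(x)}$. By (\ref{eq:z})--(\ref{eq:e3}), $T_{n}(\varphi_{t,x})=P_{x}(t)+O(e^{-t})$. On the other hand, since $\int_{\fa}g_{t,x}(a)dx=t^{-r}$, our hypothesis gives
\begin{equation}
\int_{\mathcal B_{1}}|T_{n}(\varphi_{t,x})|\,dx\le t^{-r}|T_{n}|(t\mathcal B_{3})\longrightarrow0.
\end{equation}
Thus $P_{x}(t)\to0$ in $L^{1}(\mathcal B_{1})$ as $t\to+\infty$. We can then find $t_{j}\to+\infty$ such that for almost every $x$, and for $k=0,\ldots,|F|-1$, we have $P_{x}(t_{j}+k)\to0$.

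If $\mu\ne\mu'$, then $z_{\mu}-z_{\mu'}$ is a nonconstant affine function of $x$. So for almost every $x$, the numbers $e^{z_{\mu}(x)}$, $\mu\in F$, are distinct. Fix $x$ with both properties. By inverting a Vandermonde matrix, we find that $n'(\mu)e^{t_{j}z_{\mu}(x)}\to0$ for every $\mu\in F$. For $\mu=0$, this says that $n(0)=0$.
\end{proof}

\subsection{Discrete measures with singular frequencies}\label{subsec:gap}

\begin{proposition}\label{prop:gap}
Let $n$ be moderate. Assume that $T_{n}$ is a measure with locally finite support in $\fa^{+}$, and that $n(\mu)=0$ whenever $\im\mu$ is regular. Then $n=0$.
\end{proposition}

\begin{proof}
Take $a\in\fa^{+}$. Let $\varphi\in C_{c}^{\infty}(\fa^{+})$ be equal to $1$ at $a$ and to $0$ at the other points of the support of $T_{n}$. Let $\lambda\in\fa$ be regular. For $\tau>0$,
\begin{equation}\label{eq:atom}
e^{-i\tau\la\lambda,a\ra}T_{n}(\{a\})=\sum_{\mu}n(\mu)\widehat\varphi(\mu-i\tau\lambda).
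\end{equation}
The union of the walls is a closed cone that does not contain $\lambda$. So there is $c>0$ such that $|\mu-i\tau\lambda|\ge c(|\mu|+\tau)$ on the support of $n$. By (\ref{eq:ibp}), the right-hand side of (\ref{eq:atom}) tends to $0$ as $\tau\to+\infty$. Hence $T_{n}=0$, and Theorem \ref{thm:uniq} applies.
\end{proof}

\section{The vector length spectrum and the joint spectrum}\label{sec:vec}
We now compare two uniform lattices $\Gamma_{1},\Gamma_{2}$. In Subsection \ref{subsec:remove}, we pass from length spectra to Lefschetz formulas, and in Subsection \ref{subsec:main}, we prove Theorem \ref{thm:A}.

In the rest of the paper, $N=N_{\Gamma_{1}}-N_{\Gamma_{2}}$. Also $\sum'_{[\gamma]}$ denotes a sum over the classes of $\Gamma_{1}$ minus the same sum over the classes of $\Gamma_{2}$.

\subsection{Removing the discriminant}\label{subsec:remove}
For a virtual character $\eta$ of $M$, consider the measure on $\fa^{+}$,
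\begin{equation}
\mathcal L_{\eta}=\sideset{}{'}\sum_{[\gamma],\ a_{\gamma}\in\fa^{+}}v(\gamma)\eta(m_{\gamma})\delta_{a_{\gamma}}.
\end{equation}

\begin{theorem}\label{thm:key}
Let $\mathcal C\subset\fa^{+}$ be a nonempty open cone. If the total variation of $e^{-\rho}\mathcal L_{\eta}$ on $\{a\in\mathcal C,|a|\le R\}$ is $o(R^{r})$, then $N(\eta,\nu)=0$ for every $\nu\in\fa_{\C}$.
\end{theorem}

\begin{proof}
We apply (\ref{eq:lef}) to $\eta\eta_{\beta}$, multiply by $e^{-\beta}$, and sum over $\beta\in\mathcal P$. By (\ref{eq:d}), we obtain $e^{-\rho}\mathcal L_{\eta}=T_{n}$, where $n$ is the moderate function
\begin{equation}\label{eq:n}
n(\mu)=\sum_{\beta\in\mathcal P}N(\eta\eta_{\beta},\mu+\beta).
\end{equation}
By Theorem \ref{thm:uniq}, $n(i\lambda)=0$ for $\lambda\in\fa$.

Let $\lambda$ be regular. By the last part of Proposition \ref{prop:unit}, if $\beta\ne0$, then $i\lambda+\beta$ is not an exponent of any unitary representation. So for $\mu=i\lambda$, only the term $\beta=0$ remains in (\ref{eq:n}), and $N(\eta,i\lambda)=0$. Using Proposition \ref{prop:unit} once more, we see that $N(\eta,\nu)=0$ whenever $\im\nu$ is regular.

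By (\ref{eq:lef}), $\sum_{\nu}N(\eta,\nu)e^{\nu}$ is a measure on $\fa^{+}$ with locally finite support. Proposition \ref{prop:gap} now gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{subsec:main}
Condition (\ref{eq:hyp}) is the hypothesis of Theorem \ref{thm:key} for $\eta=1$. Therefore $N(1,\cdot)=0$. By (\ref{eq:N}) and Proposition \ref{prop:dom}, if $\re\nu\in\overline{\fa^{+}}$,
\begin{equation}\label{eq:Nm}
N(1,\nu)=|W_{\nu}|\left(m_{\Gamma_{1}}(\pi_{\nu})-m_{\Gamma_{2}}(\pi_{\nu})\right).
\end{equation}
Every $W$-orbit in $\fa_{\C}$ contains such a $\nu$. Hence the joint spectra coincide, and so do the Laplace spectra. The volumes are then equal by Weyl's law. \qed

\section{The Riemannian length spectrum}\label{sec:riem}
In this section, $G$ is connected and the restricted roots have even multiplicities. Our aim is to prove Theorem \ref{thm:B}.

In Subsection \ref{subsec:walls}, we extend the Lefschetz formula across the walls.

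In Subsection \ref{subsec:sing}, we evaluate the singular orbital integrals that appear.

In Subsection \ref{subsec:radial}, radial test functions give information on the spectrum near the direction of $\rho$.

In Subsection \ref{subsec:lap}, we deduce from it the equality of the heat traces.

\subsection{The trace formula across the walls}\label{subsec:walls}
Our assumption means that all Cartan subalgebras of $\fg$ are conjugate to $\fh=\fa\oplus\ft$, and that $\fh$ has no real root \cite[Chapter IX, Theorem 6.1]{He78}. Then $M$ and the corresponding Cartan subgroup $H$ are connected \cite[Theorems 7.53 and 7.55]{Kn02}. Every semisimple element of $G$ is conjugate to an element of $H$. We identify $M\times\fa$ with $MA$. A function on $MA$ will be called invariant if it is invariant under conjugation by the normalizer of $\fa$ in $K$.

Complex conjugation acts without fixed points on the roots of $\fh$ in $\nb$. Therefore $d\ge0$ on $MA$, and by (\ref{eq:d2}), $d$ is invariant. By (F1), the identity $d\,\Theta_{\pi}=\Phi_{\pi}$ extends by analyticity to all regular points of $H$. So the finite sum $\Phi_{\pi}$ is also invariant. In particular,
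\begin{equation}\label{eq:inv}
\eta_{\rho-w\rho}=1,\qquad N(1,w\nu)=N(1,\nu),\qquad w\in W.
\end{equation}
Moreover, the set of exponents of $\pi$ is stable under $W$. If $\pi$ is unitary, by (\ref{eq:u2}) these exponents satisfy
\begin{equation}\label{eq:rebd}
|\re\nu|\le|\rho|.
\end{equation}

If $f\in C_{c}^{\infty}(G)$, its Harish-Chandra transform $f^{\natural}$ is the invariant function in $C_{c}^{\infty}(MA)$ such that $f^{\natural}(h)=d(h)O_{h}(f)$ for regular $h\in H$. Its Fourier transform on $MA$ gives the values at $f$ of the characters of the principal series. Since the only cuspidal parabolic subgroups are the minimal ones, the trace Paley--Wiener theorem \cite{Del82,CD84} takes the following form. Any invariant finite sum $\sum_{j}\eta_{j}(m)\varphi_{j}(a)$, where the $\eta_{j}$ are virtual characters and $\varphi_{j}\in C_{c}^{\infty}(\fa)$, is equal to $f^{\natural}$ for some $f\in C_{c}^{\infty}(G)$.

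The loxodromic set has full measure in $G$, so that
\begin{equation}
\Theta_{\pi}(f)=\int_{M\times\fa^{+}}f^{\natural}\Phi_{\pi}=\frac{1}{|W|}\int_{M\times\fa}f^{\natural}\Phi_{\pi}.
\end{equation}
If $f^{\natural}=\sum_{j}\eta_{j}\varphi_{j}$, the difference of the two trace formulas (\ref{eq:STF}) becomes
\begin{equation}\label{eq:cross}
\sideset{}{'}\sum_{[\gamma]}v(\gamma)O_{\gamma}(f)=\frac{1}{|W|}\sum_{j}\sum_{\nu}N(\eta_{j},\nu)\widehat\varphi_{j}(\nu).
\end{equation}
By (\ref{eq:ibp}) and (\ref{eq:rebd}), the series converges absolutely.

\subsection{The singular orbital integrals}\label{subsec:sing}
We compute the singular orbital integrals from the regular ones by Harish-Chandra's limit formula. This method is used, with the same Riemannian normalization of the measures, by Bismut and Shen \cite[Sections 8 and 9]{BS22}, who also give the constant in the limit formula explicitly.

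\begin{proposition}\label{prop:sing}
Let $\gamma\in H$. There is a differential operator $P_{\gamma}$ on $H$ such that for $f\in C_{c}^{\infty}(G)$,
\begin{equation}\label{eq:s1}
O_{\gamma}(f)=(P_{\gamma}f^{\natural})(\gamma).
\end{equation}
There is a constant $c(\gamma)$, depending only on the isometry class of $X(\gamma)$, such that if $f^{\natural}(m,a)=d(m,a)\varphi(a)$ with $\varphi\in C_{c}^{\infty}(\fa)^{W}$, then
\begin{equation}\label{eq:s2}
O_{\gamma}(f)=c(\gamma)\varphi(a_{\gamma}).
\end{equation}
\end{proposition}

\begin{proof}
Let $\fz$ be the Lie algebra of $Z(\gamma)$. Since there are no real roots, $\fh$ is a fundamental Cartan subalgebra of $\fz$. Let $\varpi$ be the product of the positive roots of $(\fz,\fh)$, and let $\partial(\varpi)$ be the associated differential operator with constant coefficients on $\fh$. The limit formula \cite{HC64}, \cite[Part I]{Va77} says that there is a constant $\kappa_{\fz}$ such that for $u\in C_{c}^{\infty}(\fz)$,
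\begin{equation}\label{eq:lim}
u(0)=\kappa_{\fz}\lim_{y\to0}\partial(\varpi)\left[\varpi(y)\int_{Z^{0}(\gamma)/H}u(\Ad(z)y)\,dz\right],
\end{equation}
where $y\in\fh$ and $\varpi(y)\ne0$. By Harish-Chandra's descent \cite[Part II]{Va77}, given $f$, there is $u\in C_{c}^{\infty}(\fz)$ such that $u(0)=O_{\gamma}(f)$, and such that the integral in (\ref{eq:lim}) is $O_{\gamma e^{y}}(f)$ for small $y$. Therefore
\begin{equation}\label{eq:lim2}
O_{\gamma}(f)=\kappa_{\fz}\lim_{y\to0}\partial(\varpi)\left[\frac{\varpi(y)}{d(\gamma e^{y})}f^{\natural}(\gamma e^{y})\right].
\end{equation}

Up to an exponential, $d(\gamma e^{y})$ is the product of the $1-\xi_{\alpha}(\gamma)^{-1}e^{-\alpha(y)}$ over the roots $\alpha$ of $\fh$ in $\fn$. Such a factor vanishes at $y=0$ only if $\alpha$ is a root of $\fz$, and it is then $\alpha(y)$ times a function that does not vanish at $0$. So $\varpi(y)/d(\gamma e^{y})$ is smooth near $0$, which proves (\ref{eq:s1}).

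If $f^{\natural}=d\varphi$, the bracket in (\ref{eq:lim2}) is $\varpi$ times a smooth function whose value at $0$ is $\varphi(a_{\gamma})$. The polynomial $\varpi$ is homogeneous, and its degree is the order of $\partial(\varpi)$. We get (\ref{eq:s2}), with
\begin{equation}\label{eq:c}
c(\gamma)=\kappa_{\fz}\,\partial(\varpi)\varpi.
\end{equation}

Write $\fz=\fz_{0}\oplus\fz_{c}\oplus\fz_{n}$, where $\fz_{0}$ is the center, and $\fz_{c},\fz_{n}$ are the sums of the compact and of the noncompact simple ideals. Then $X(\gamma)$ is the Riemannian product of a Euclidean space and of the symmetric space $Y_{n}$ of $\fz_{n}$. The space $Z^{0}(\gamma)/H$ is the product of the corresponding spaces for $\fz_{c}$ and $\fz_{n}$. With our normalizations, its measure is the product of the invariant probability measure on the first factor and of the measure on the second factor which is defined by the metric of $Y_{n}$.

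Applying (\ref{eq:lim}) to product functions, we see that (\ref{eq:c}) is the product of the corresponding constants for $\fz_{0},\fz_{c},\fz_{n}$. The first two are equal to $1$, as one sees by taking $u=1$ near $0$. The third one only depends on the Riemannian manifold $Y_{n}$. Indeed, $\fz_{n}$ is the Lie algebra of its isometry group, and the fundamental Cartan subalgebras of $\fz_{n}$ are conjugate. Finally, $Y_{n}$ is determined by $X(\gamma)$, by the uniqueness of the de Rham decomposition.
\end{proof}

\subsection{Radial test functions}\label{subsec:radial}
From now on, $\Gamma_{1},\Gamma_{2}$ satisfy the hypothesis of Theorem \ref{thm:B}. Put
\begin{equation}\label{eq:n2}
n(\mu)=\sum_{\beta\in\mathcal P}N(\eta_{\beta},\mu-\rho+\beta).
\end{equation}
By (\ref{eq:rebd}), $\re\mu$ is bounded on the support of $n$. So for any $c\in\R$, this support contains only finitely many $\mu$ with $\re\la\mu,\mu\ra\ge c$.

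\begin{proposition}\label{prop:rad}
For every $z\in\C$,
\begin{equation}\label{eq:rad}
\sum_{\la\mu,\mu\ra=z}n(\mu)=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varphi\in C_{c}^{\infty}(\fa)$ be radial, and take $f$ such that $f^{\natural}=d\varphi$. By (\ref{eq:cross}) and (\ref{eq:s2}),
\begin{equation}\label{eq:r1}
\sideset{}{'}\sum_{[\gamma]}v(\gamma)c(\gamma)\varphi(a_{\gamma})=\frac{1}{|W|}\sum_{\mu}n(\mu)\widehat\varphi(\mu).
\end{equation}
Since $c(\gamma)$ only depends on $X(\gamma)$, the terms with $|a_{\gamma}|=\ell$ cancel, except when $\ell$ belongs to a finite set $\{\ell_{j}\}$, which may contain $0$. We apply (\ref{eq:r1}) to radial cutoffs of $(4\pi t)^{-r/2}e^{-|a|^{2}/4t}$, and we remove the cutoff using (\ref{eq:ibp}). We find that there are constants $b_{j}$ such that for $t>0$,
\begin{equation}\label{eq:r2}
\sum_{\mu}n(\mu)e^{t\la\mu,\mu\ra}=t^{-r/2}\sum_{j}b_{j}e^{-\ell_{j}^{2}/4t}.
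\end{equation}
As $t\to+\infty$, the right-hand side either vanishes identically, or is equivalent to a nonzero multiple of a negative power of $t$.

Suppose that (\ref{eq:rad}) fails for some $z$, and let $x$ be the largest real part of such a $z$. The left-hand side of (\ref{eq:r2}) is then $e^{xt}(P(t)+o(1))$, where $P$ is a nonzero finite sum of functions $b\,e^{i\omega t}$ with $\omega\in\R$. Such a function does not tend to $0$. Since (\ref{eq:r2}) tends to $0$, we must have $x<0$. Then (\ref{eq:r2}) decays exponentially, so it vanishes identically. This forces $P(t)\to0$, a contradiction.
\end{proof}

Let $p:\fa\to\R^{2}$ be the proper map
\begin{equation}
p(a)=\left(\la\rho,a\ra,|a|^{2}\right).
\end{equation}
Its fibers are the orbits of the group of orthogonal transformations of $\fa$ that fix $\rho$. For $0<s<1$, let $\mathcal C_{s}$ be the open cone of the $a\in\fa$ such that $\la\rho,a\ra>s|\rho||a|$.

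\begin{proposition}\label{prop:cone}
There are $s'\in\,]0,1[$ and $R>0$ such that $\mathcal C_{s'}\subset\fa^{+}$, and such that if $\lambda\in\mathcal C_{s'}$ and $|\lambda|>R$, then
\begin{equation}\label{eq:cone}
\sum_{\lambda'\in\fa,\ p(\lambda')=p(\lambda)}N(1,i\lambda')=0.
\end{equation}
\end{proposition}

\begin{proof}
Let $m_{\alpha}$ be the multiplicity of a positive restricted root $\alpha$. If $\beta\in\mathcal P$, then $x=\rho-\beta$ is of the form $\sum_{\alpha>0}k_{\alpha}\alpha$ with $|k_{\alpha}|\le m_{\alpha}/2$. Choose $w\in W$ such that $w^{-1}x\in\overline{\fa^{+}}$. Then
\begin{equation}
|x|^{2}\le\sum_{\alpha>0}\frac{m_{\alpha}}{2}|\la\alpha,x\ra|=\la w\rho,x\ra.
\end{equation}
Thus $|\rho-\beta|\le|\rho|$, with equality only if $\rho-\beta\in W\rho$. We fix $s\in\,]0,1[$ such that $\mathcal C_{s}\subset\fa^{+}$, and such that $|\rho-\beta|<s|\rho|$ whenever $\beta\in\mathcal P$ and $\rho-\beta\notin W\rho$. We then fix $s'\in\,]s,1[$.

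Take $\lambda\in\mathcal C_{s'}$ with $|\lambda|>R$. We will use (\ref{eq:rad}) with $z=\la\rho+i\lambda,\rho+i\lambda\ra$. By (\ref{eq:n2}), its left-hand side is the sum of the $N(\eta_{\beta},\nu)$ over the pairs $(\beta,\nu)$ such that $\mu=\nu+\rho-\beta$ satisfies $\la\mu,\mu\ra=z$. Consider such a pair with $N(\eta_{\beta},\nu)\ne0$. By (\ref{eq:u3}), the imaginary and real parts of this equation are
\begin{equation}\label{eq:parts}
\la\rho-\beta,\im\nu\ra=\la\rho,\lambda\ra,\qquad |\im\nu|^{2}=|\lambda|^{2}+|\re\mu|^{2}-|\rho|^{2}.
\end{equation}
By (\ref{eq:rebd}), $|\re\mu|\le2|\rho|$. So if $R$ is large enough, $s|\im\nu|\le s'|\lambda|$, and then
\begin{equation}
\la\rho-\beta,\im\nu\ra>s|\rho||\im\nu|.
\end{equation}
By our choice of $s$, we have $\rho-\beta=w\rho$ for a unique $w\in W$, and $\lambda'=w^{-1}\im\nu$ lies in $\mathcal C_{s}$. In particular $\im\nu$ is regular, so that $\re\nu=0$ by Proposition \ref{prop:unit}. Equation (\ref{eq:parts}) now says that $p(\lambda')=p(\lambda)$.

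Conversely, if $w\in W$ and $p(\lambda')=p(\lambda)$, the pair $(\rho-w\rho,iw\lambda')$ appears in our sum. By (\ref{eq:inv}), it contributes $N(1,i\lambda')$. So the left-hand side of (\ref{eq:rad}) is $|W|$ times the left-hand side of (\ref{eq:cone}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{subsec:lap}
By (\ref{eq:inv}) and (\ref{eq:rebd}),
\begin{equation}
S=\sum_{\nu}N(1,\nu)e^{\nu}
\end{equation}
is a $W$-invariant distribution on all of $\fa$. We apply (\ref{eq:cross}) and (\ref{eq:s1}) with $f^{\natural}(m,a)=\varphi(a)$, $\varphi\in C_{c}^{\infty}(\fa)^{W}$. We find that $S$ is supported in the union of the $Wa_{\gamma}$, $\gamma\in\Gamma_{1}\cup\Gamma_{2}$, which is a locally finite set. Since $p$ is proper, $p_{*}S$ is a distribution on $\R^{2}$ with locally finite support. We claim that $p_{*}S=0$.

Suppose that $(x_{0},y_{0})$ lies in this support. Let $\psi\in C_{c}^{\infty}(\R^{2})$ be equal to $1$ near $(x_{0},y_{0})$ and to $0$ near the other points of the support. For $\tau>0$ and $u\in\R$, set
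\begin{equation}
\varphi_{\tau,u}(a)=\psi(p(a))\exp\left(-i\tau\left(\la\rho,a\ra+u|a|^{2}\right)\right).
\end{equation}
Near $(x_{0},y_{0})$, the distribution $p_{*}S$ is a nonzero combination of derivatives of a Dirac mass. So there is a nonzero polynomial $Q$ in two variables such that
\begin{equation}\label{eq:Q}
e^{-i\tau(x_{0}+uy_{0})}Q(\tau,\tau u)=\sum_{\nu}N(1,\nu)\widehat\varphi_{\tau,u}(\nu).
\end{equation}

Let $\Omega$ be the set of $\lambda\in\mathcal C_{s'}$ with $|\lambda|>R$. It is a union of fibers of $p$. If $\im\nu\in\Omega$ and $N(1,\nu)\ne0$, then $\nu\in i\Omega$ by Proposition \ref{prop:unit}. Since $\varphi_{\tau,u}$ is invariant under the orthogonal transformations that fix $\rho$, the number $\widehat\varphi_{\tau,u}(i\lambda)$ only depends on $p(\lambda)$. By (\ref{eq:cone}), the terms of (\ref{eq:Q}) with $\im\nu\in\Omega$ add up to $0$.

In the remaining terms, $\widehat\varphi_{\tau,u}(\nu)$ is an oscillatory integral. By (\ref{eq:rebd}), its amplitude $\psi(p(a))e^{\la\re\nu,a\ra}$ stays in a bounded subset of $C_{c}^{\infty}(\fa)$. Its phase is quadratic, with gradient
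\begin{equation}\label{eq:grad}
\im\nu-\tau(\rho+2ua).
\end{equation}
If $|u|$ is small, then on the support of the amplitude, $\rho+2ua$ stays in a compact subset of $\mathcal C_{s'}$. Since $\im\nu\notin\Omega$, for large $\tau$ the norm of (\ref{eq:grad}) is at least $c(\tau+|\nu|)$, with $c>0$. Integration by parts gives $\widehat\varphi_{\tau,u}(\nu)=O((\tau+|\nu|)^{-j})$ for every $j$.

Therefore, for each small $u$, $Q(\tau,\tau u)\to0$ as $\tau\to+\infty$. This implies $Q=0$, and the contradiction proves our claim.

In particular, $S$ vanishes on the compactly supported smooth functions of $|a|^{2}$. As in the proof of Proposition \ref{prop:rad}, we deduce that $\sum_{\nu}N(1,\nu)e^{t\la\nu,\nu\ra}=0$ for $t>0$. By (\ref{eq:inv}), equation (\ref{eq:Nm}) now holds for all $\nu$. Grouping the terms in $W$-orbits, we obtain
\begin{equation}
\sum_{\nu\in\fa_{\C}/W}\left(m_{\Gamma_{1}}(\pi_{\nu})-m_{\Gamma_{2}}(\pi_{\nu})\right)e^{-t(|\rho|^{2}-\la\nu,\nu\ra)}=0.
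\end{equation}
The two Laplacians have the same heat trace, hence the same spectrum. \qed

\section{Holonomy and representation equivalence}\label{sec:hol}
In this last section, the root multiplicities are again arbitrary, and $G=\mathbf G(\R)$. In Subsection \ref{subsec:split}, we prove an auxiliary result on characters. Theorem \ref{thm:C} is deduced from it in Subsection \ref{subsec:C}.

\subsection{Characters on a maximally split Cartan subgroup}\label{subsec:split}
Let $\Theta$ be a finite linear combination of irreducible characters with the same infinitesimal character. Let $H$ be a $\theta$-stable Cartan subgroup, with Lie algebra $\fh=\fh_{\fp}\oplus\fh_{\fk}$. Let $z\in H$ be such that $\xi_{\alpha}(z)\ne1$ for the real roots $\alpha$. Let $U\subset\fh$ be the sum of $\fh_{\fk}$ and of a small open ball around $0$ in $\fh_{\fp}$. By (F1), the function
\begin{equation}\label{eq:num}
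u(y)=\Theta(ze^{y})\prod_{\alpha>0}e^{\alpha(y)/2}\left(1-\xi_{\alpha}(ze^{y})^{-1}\right)
\end{equation}
extends analytically to $U$. We need two more classical facts \cite{HC65,Hi76}, \cite[Part II]{Va77}.

\begin{enumerate}
\item[(F6)] The function $u$ is an eigenfunction of the Laplacian on $\fh$ defined by $B$.

\item[(F7)] Let $y\in U$ be such that the only roots with $\xi_{\alpha}(ze^{y})=1$ are $\pm\beta$, where $\beta$ is a noncompact imaginary root. If $\Theta$ vanishes on the regular part of the Cayley transform of $H$ by $\beta$, then the derivative of $u$ at $y$ in the direction orthogonal to $\ker\beta$ vanishes. This is a case of the matching conditions.
\end{enumerate}

\begin{proposition}\label{prop:split}
If $\Theta$ vanishes on the regular part of a maximally split Cartan subgroup, then $\Theta=0$.
\end{proposition}

\begin{proof}
Assume that $\Theta\ne0$. Among the $\theta$-stable Cartan subgroups on which $\Theta$ does not vanish identically, take $H$ with $\dim\fh_{\fp}$ maximal. Since $H$ is not maximally split, it has a noncompact imaginary root $\alpha$.

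Let $h\in H$ be regular, with $\Theta(h)\ne0$. The simple roots of the imaginary root system are linearly independent on $\fh_{\fk}$. So there is $z\in h\exp(\fh_{\fk})$ such that $\xi_{\beta}(z)=1$ for all imaginary roots $\beta$. The real roots take the same values at $z$ and at $h$. Thus (\ref{eq:num}) defines a nonzero analytic function $u$ on $U$.

Let $\beta$ be an imaginary root. The reflection $s_{\beta}$ preserves $U$, fixes $z$, and changes the sign of the product in (\ref{eq:num}). Therefore
\begin{equation}\label{eq:odd}
u\circ s_{\beta}=-u\quad\text{if $s_{\beta}$ is induced by an element of $G$.}
\end{equation}
This is the case if $\beta$ is compact. If $\beta$ is noncompact, then by the maximality of $\dim\fh_{\fp}$, (F7) applies at the generic points of $\ker\beta\cap U$. So $u-u\circ s_{\beta}$ vanishes on $\ker\beta$ together with its normal derivative. This hyperplane is not characteristic for the Laplacian, and by (F6) and analyticity, $u\circ s_{\beta}=u$.

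Let $\varepsilon(\beta)=\pm1$ be the eigenvalue of $\theta$ on the root space of $\beta$. We have shown that $u\circ s_{\beta}=-\varepsilon(\beta)u$. Since $s_{s_{\alpha}\beta}=s_{\alpha}s_{\beta}s_{\alpha}$, it follows that $\varepsilon(s_{\alpha}\beta)=\varepsilon(\beta)$. On the other hand, $\varepsilon$ changes sign at each step of an $\alpha$-string. We conclude that
\begin{equation}\label{eq:even}
\beta(\alpha^{\vee})\in2\mathbf Z\quad\text{for every imaginary root }\beta.
\end{equation}
We will deduce from (\ref{eq:even}) that $s_{\alpha}$ is induced by an element of $G$. By (\ref{eq:odd}), this contradicts $u\circ s_{\alpha}=u\ne0$.

Let $\mathbf T$ be the maximal torus such that $H=\mathbf T(\R)$. Since $\mathbf G$ is adjoint, the character group of $\mathbf T$ is the root lattice $\mathcal Q$. We order the roots lexicographically, starting with $\fh_{\fp}$. The lattice $\mathcal Q_{\mathrm{im}}$ spanned by the imaginary roots is then spanned by some of the simple roots, and the other simple roots give a basis of $\mathcal Q/\mathcal Q_{\mathrm{im}}$. The involution $-\theta$ preserves the set of positive roots that are not imaginary, so it permutes this basis. Hence every $\theta$-fixed element of $\mathcal Q$ lies in $\mathcal Q_{\mathrm{im}}+(1+\theta)\mathcal Q$. By (\ref{eq:even}), and since $\theta\alpha^{\vee}=\alpha^{\vee}$, such an element is even on $\alpha^{\vee}$.

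The $\theta$-fixed characters are exactly those that are trivial on the maximal split subtorus $\mathbf S\subset\mathbf T$. Thus $m=\alpha^{\vee}(-1)$ lies in $\mathbf S(\C)$. Write $m=t^{2}$ with $t\in\mathbf S(\C)$. Then $t^{4}=1$, and since $\mathbf S$ is split, $\overline t=t^{-1}$.

The root $\alpha$ gives a morphism $\mathrm{SL}_{2}(\C)\to\mathbf G(\C)$, which is defined over $\R$ for the real form $\mathrm{SU}(1,1)$. The image $g$ of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ induces $s_{\alpha}$, and $\overline g=gm$. Therefore $\overline{gt}=gmt^{-1}=gt$. So $gt$ lies in $G$ and induces $s_{\alpha}$, as required.
\end{proof}

\begin{remark}
The assumption $G=\mathbf G(\R)$ is needed in Proposition \ref{prop:split}. On $\mathrm{PSL}_{2}(\R)$, a holomorphic discrete series and its complex conjugate have the same character on the split Cartan subgroup.
\end{remark}

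\subsection{Proof of Theorem \ref{thm:C}}\label{subsec:C}
By hypothesis, $\mathcal L_{\eta}=0$ for every virtual character $\eta$. By Theorem \ref{thm:key} and (\ref{eq:N}), for all $\sigma,\nu$,
\begin{equation}\label{eq:last}
\sum_{\pi}\left(m_{\Gamma_{1}}(\pi)-m_{\Gamma_{2}}(\pi)\right)c_{\pi}(\sigma,\nu)=0.
\end{equation}
By (F2), all the $\pi$ that contribute to (\ref{eq:last}) have the same infinitesimal character. Given an infinitesimal character $\chi$, consider the finite sum
\begin{equation}
\Theta=\sum_{\chi_{\pi}=\chi}\left(m_{\Gamma_{1}}(\pi)-m_{\Gamma_{2}}(\pi)\right)\Theta_{\pi}.
\end{equation}
By (F3) and (\ref{eq:last}), $\Theta$ vanishes at the regular loxodromic elements, which are dense in a maximally split Cartan subgroup. By Proposition \ref{prop:split}, $\Theta=0$. Since irreducible characters are linearly independent, $m_{\Gamma_{1}}=m_{\Gamma_{2}}$. \qed

\begin{remark}
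The proof shows that it is enough to assume the hypothesis of Theorem \ref{thm:key} for each irreducible character $\eta$ of $M$, on a cone that may depend on $\eta$.
\end{remark}

\end{document}
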